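\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\begin{document}

\title{Many-Anyon Wavefunctions, Collective Capacity and the Exact Exclusion Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which occupation numbers the many-anyon wavefunction of Zhang and Yan can carry when all orderings of its single-particle states are admitted, as a change of basis requires. For one species whose interchange phase has order $m$, a terminating \textit{reflection rule} gives the complete answer. The capacity of a state is \textit{collective}: it holds up to $1+(m-2)N/(m-1)$ of $N$ anyons, and Gentile statistics does not survive for $m\ge3$. For several species with arbitrary phases we find all linear constraints and the exact joint range of any two occupation numbers. For commensurate or generic mutual phases we find every allowed occupation vector.
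\end{abstract}

\maketitle

Intermediate statistics may be defined by an interchange phase~\cite{anyon}, by a reduction of the available states~\cite{fes}, or by a maximal occupation~\cite{gentile}. Zhang and Yan~\cite{zy} linked the first notion to the last. They weighted each permutation of a product state by $Q=e^{-i\theta}$ to the power of its length. When $Q$ has order $m$ and equal states are placed side by side, the sum vanishes as soon as one state occurs $m$ times. They inferred Gentile statistics with capacity $m-1$, unaffected by mutual phases. Related exclusion rules appear in Refs.~\cite{excl}. A fixed capacity, however, is not invariant under a change of single-particle basis~\cite{basis}, so the invariant content of the construction remained to be found.

Mathematically, the wavefunctions span a Nichols algebra of diagonal type~\cite{as}. Zagier found the phases at which the one-species wavefunctions become linearly dependent~\cite{zagier}. Heckenberger's reflections~\cite{heck} give necessary conditions on the occupations. When the root system is finite, they and Kharchenko's basis~\cite{khar} determine all degeneracies. For one species with $m\ge3$ and more than one state, this covers only $m=3$ with two states. Here we prove that the reflection conditions are also sufficient in the cases listed above, with no finiteness assumption.\\

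\textit{Many-anyon wavefunction}---Let $\phi_1,\dots,\phi_d$ be orthonormal states, each belonging to some species. Put $Q_{ab}=e^{-i\theta_{\alpha\beta}}$, where $\alpha,\beta$ are the species of $a,b$. For an ordering $w=a_1\cdots a_N$ the wavefunction of Ref.~\cite{zy} is
\begin{equation}\label{psi}
\Psi(w)=\sum_{P\in S_N}\Big(\prod_{\substack{k<l\\P(k)>P(l)}}Q_{a_ka_l}\Big)\,P\,\phi_{a_1}\cdots\phi_{a_N},
\end{equation}
where $P$ moves the $k$th factor to position $P(k)$.

The ordering matters. For one species with $\theta=2\pi/3$ we have $\Psi(aaab)=0$, but
\begin{equation}\label{ex}
\Psi(aaba)=(Q-Q^2)(\phi_a\phi_a\phi_b\phi_a-\phi_a\phi_b\phi_a\phi_a).
\end{equation}
Three anyons share a state whose Gentile capacity is two. This wavefunction cannot be discarded, because one-body hopping from $b$ to $a$ maps $\Psi(aabb)$ to it. More generally, for one species the sum (\ref{psi}) commutes with rotations of the states. Since $U(d)$ is Zariski dense in the space of matrices, for $d\ge N$ the rotations of the single wavefunction $\Psi(12\cdots N)$ span every $\Psi(w)$ of length $N$.

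We therefore keep all orderings. Let $D(n)$ be the number of linearly independent $\Psi(w)$ with occupation vector $n=(n_1,\dots,n_d)$, and put $N=\sum_an_a$. We call $n$ \textit{allowed} if $D(n)>0$, and write $\cS$ for the set of allowed vectors.\\

\textit{Capacity of states}---Call a state $a$ \textit{finite} if $Q_{aa}$ is a root of unity of order $m_a\ge2$. For $b\neq a$ let $c_{ab}$ be the least $k\ge0$ with $Q_{aa}^kQ_{ab}Q_{ba}=1$, and let $c_{ab}=m_a-1$ if there is no such $k$. The \textit{reflection} at a finite state $a$ changes one occupation number,
\begin{equation}\label{refl}
n_a'=m_a-1+\sum_{b\ne a}c_{ab}n_b-n_a .
\end{equation}
It also changes the phases. Let $e_a$ be the unit vectors and $\chi(n,\tilde n)=\prod_{a,b}Q_{ab}^{n_a\tilde n_b}$. Then $Q'_{bc}=\chi(se_b,se_c)$, where $se_a=-e_a$ and $se_b=e_b+c_{ab}e_a$ for $b\neq a$. Heckenberger's theorem (Proposition 1 of Ref.~\cite{heck} and the graded decomposition in its proof) states that
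\begin{equation}\label{heck}
D_Q(n)=D_{Q'}(n').
\end{equation}

Let $\cA$ be the set of real vectors $n\ge0$ that stay nonnegative under every sequence of reflections, each taken at a state that is finite for the current phases. Equation (\ref{heck}) gives $\cS\subset\cA$. Our main result is the converse.

\textbf{Theorem.} \textit{(i) For arbitrary phases, $\cA$ is the closed convex hull of $\cS$.}

\textit{(ii) For arbitrary phases and any two states $a,b$, a pair of integers $(n_a,n_b)$ occurs in an allowed vector if and only if it occurs in a point of $\cA$. In particular $\cS=\cA\cap\mathbb Z^2$ when $d=2$.}

\textit{(iii) For every $d$, $\cS=\cA\cap\mathbb Z^d$ in each of the following cases.}

\textit{Commensurate phases: $Q_{ab}Q_{ba}$ is a power of $Q_{aa}$ for every finite $a$ and every $b$.}

\textit{Generic phases: the products $Q_{ab}Q_{ba}$, $a<b$, are algebraically independent over the field generated by the $Q_{aa}$.}

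The proofs are in the Appendices. A single species is always commensurate. If its phase has order $m\ge2$, then $c_{ab}=m-2$, and Appendix III gives the following \textit{exact exclusion principle}. As long as some state has $mn_a>m-1+(m-2)N$, replace
\begin{equation}\label{rule}
n_a\ \longrightarrow\ m-1+(m-2)(N-n_a)-n_a .
\end{equation}
Each step lowers $N$. The original vector is allowed if and only if no negative entry appears. For $m=2$ this is the Pauli principle. For $m=3$ and two states it gives $0\le n_a,n_b\le4$ and $|n_a-n_b|\le2$, which admits 19 vectors where Gentile counting admits 9.

The first reflection bounds the occupation of any state, in any basis:
\begin{equation}\label{cap}
n_a\le 1+\frac{m-2}{m-1}\,N .
\end{equation}
Each anyon outside the state thus raises its capacity by $m-2$. The integer part of (\ref{cap}) is attained whenever $m\ge3$, $d\ge4$ and $N\ge1$. To see this, spread the other $k$ anyons evenly over three states. Since
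\begin{equation}\label{three}
m\lceil k/3\rceil\le m-1+(m-2)k,
\end{equation}
this vector is allowed with $n_a=0$. By Lemma 3 below it stays allowed up to $n_a=m-1+(m-2)k$.

Mutual phases also matter. Part (ii) settles the two-species configuration of Ref.~\cite{zy} for all values of its phases. For instance, take two fermionic states, $Q_{aa}=Q_{bb}=-1$, with $Q_{ab}Q_{ba}$ of order $\ell\ge2$. Alternating reflections produce $1+n_b-n_a$, $\ell-n_a$, $\ell-n_b$ and $1+n_a-n_b$, and then return to $n_a,n_b$. The allowed pairs are therefore
\[
0\le n_a,n_b\le\ell,\qquad |n_a-n_b|\le1 .
\]
Here the largest occupation is set by the mutual phase alone.\\

\textit{Statistics}---Consider one species with $m\ge2$. The quadratic function
\[
C(n)=m\sum_an_a^2-(m-2)N^2-2(m-1)N
\]
is invariant under (\ref{rule}). When the rule stops at a nonnegative vector, $mn_a\le m-1+(m-2)N$ for all $a$, so $C\le-(m-1)N$. Hence $C\le0$ on $\cS$, with equality exactly on the vectors reached from $0$ by reflections.

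For $\theta=\pi/2$ and two states, this one inequality is the whole exclusion principle:
\[
(n_a-n_b)^2\le3(n_a+n_b).
\]
Indeed, it is invariant and has no integer solution with a negative entry.

The theorem also extends Coleman's characterization of fermionic one-body density matrices~\cite{coleman}. For a mixed state supported on the $N$-anyon wavefunctions, let $\gamma$ be the sum of the $N$ one-particle reduced density matrices. \textit{A Hermitian matrix arises in this way if and only if its spectrum is a convex combination of allowed vectors of total $N$.} Necessity follows by measuring the occupations in an eigenbasis of $\gamma$. Sufficiency follows by mixing wavefunctions of definite occupation in that basis. By convexity,
\begin{equation}\label{pur}
\mathrm{Tr}\,\gamma^2\le\frac{(m-2)N^2+2(m-1)N}{m}.
\end{equation}
For $m,d\ge3$, equality occurs for infinitely many $N$: start from $0$ and reflect repeatedly at a smallest entry, which always raises $N$.

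Finally, for $m\ge3$, Eq.~(\ref{three}) shows that any number of anyons fits into three states. With levels $\epsilon_1\le\epsilon_2\le\cdots$, the free ground-state energy is at most $N\epsilon_3$. The Fermi-like sea of Gentile statistics, which fills about $N/(m-1)$ levels, does not form.\\

\textit{Discussion}---The $Q$-factorial formula of Ref.~\cite{zy} is correct for orderings that group equal states, so every Gentile configuration lies in $\cS$. The other orderings enlarge this box to the set described here. Our statements concern the wavefunctions (\ref{psi}), and we make no claim about the spectrum of charge-flux anyons in the plane.

For one species, $-\cS$ is a translate of the weight set of an integrable Kac--Moody module. Its Cartan matrix has off-diagonal entries $2-m$ and its highest weight is $(m-1)\rho$. The commensurate case is thus analogous to Kac's description of such weights~\cite{kac}, and to Premet's theorem that restricted modular representations keep the classical weights~\cite{premet}. Appendix III adapts Kac's maximal-weight argument and uses Lusztig's divided powers~\cite{lusztig}. Incommensurate phases have no such $sl_2$ symmetry. For them we use a connectivity property of $\cS$, Lemma 2, which we have not found in the literature.

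Two questions remain open here. We expect $\cS=\cA\cap\mathbb Z^d$ for all phases, but for $d\ge3$ outside case (iii) we have proved only (i) and (ii). We have also not computed the degeneracies $D(n)$, which the partition function requires.

\appendix

\section{I. Adding and removing anyons}

Write orderings as monomials in noncommuting letters $x_a$, and extend $\Psi$ linearly. Define skew derivatives by $\partial_ax_b=\partial'_ax_b=\delta_{ab}$ and
\begin{align*}
\partial_a(uu')&=(\partial_au)u'+\chi(\deg u,e_a)\,u\,\partial_au',\\
\partial'_a(uu')&=u\,\partial'_au'+\chi(e_a,\deg u')\,(\partial'_au)u'.
\end{align*}
Sorting the terms of (\ref{psi}) by their first or last factor gives, in positive degree,
\[
\Psi(u)=\sum_a\phi_a\Psi(\partial_au)=\sum_a\Psi(\partial'_au)\phi_a .
\]
By induction on length, $\ker\Psi$ is a two-sided ideal stable under the derivatives. The quotient $B=\bigoplus_nB_n$ is the Nichols algebra, and $\dim B_n=D(n)$. An element of positive degree vanishes in $B$ if and only if all its $\partial_a$ vanish, and likewise for the $\partial'_a$.

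Rescaling each word $w$ by $\prod_{k<l}\eta_{a_ka_l}$ replaces $Q_{ab}$ by $Q_{ab}\eta_{ba}/\eta_{ab}$. So $D$ depends only on the $Q_{aa}$ and the products $Q_{ab}Q_{ba}$, and we may take $Q$ symmetric when convenient.

We need a standard decomposition~\cite{heck}. Fix $a$, put $x=x_a$, and define the skew derivation
\[
Eu=xu-\chi(e_a,\deg u)\,ux .
\]
Let $K$ be the subalgebra generated by $y_{b,k}=E^kx_b$ for $b\ne a$, $k\ge0$. Since $EK\subset K$, we have $B=\sum_rKx^r$. The Leibniz rule gives
\begin{equation}\label{dy}
\partial'_ay_{b,k}=0,\qquad
\partial'_by_{b,k}=\prod_{l=0}^{k-1}(1-Q_{aa}^lQ_{ab}Q_{ba})\,x^k .
\end{equation}
Hence $\partial'_a(ux^r)=(1+Q_{aa}+\dots+Q_{aa}^{r-1})ux^{r-1}$ for $u\in K$. It follows that
\begin{equation}\label{dec}
B=\bigoplus_rKx^r,\qquad Kx^r\cong K,
\end{equation}
where $0\le r<m_a$ if $a$ is finite, and $r\ge0$ is unrestricted otherwise.

For a set $R$ of states, let $\cS_R$ denote the allowed vectors supported on $R$.

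\textbf{Lemma 1.} \textit{(a) Every allowed vector is joined to $0$ within $\cS$ by steps $-e_a$.}

\textit{(b) If $a$ is not finite, then $\cS+e_a\subset\cS$.}

\textit{(c) For $n\in\cS$ there is a vector $\kappa$, equal to $n$ outside $R$, with $\kappa+\cS_R\subset\cS$.}

\textit{Proof.} Part (a) holds because the prefixes of a nonzero word are nonzero. Part (b) follows from (\ref{dec}). For (c), take $0\neq u\in B_n$ and apply derivatives $\partial_a$, $a\in R$, until reaching $u_0\ne0$ killed by all of them. Put $\kappa=\deg u_0$. For $a\in R$ we have $\partial_a(wu_0)=(\partial_aw)u_0$. A nonzero word $w$ supported on $R$ is mapped to a nonzero scalar by some product of these derivatives, so $wu_0\neq0$. $\square$

\textbf{Lemma 2.} \textit{For arbitrary phases, each slice $\{n\in\cS:n_j=h\}$ is connected by steps $\pm e_a$, $a\ne j$.}

\textit{Proof.} Let $X$ be the sum of the $B_n$ over one connected component of the slice. Regard $x_b$ as left multiplication. Then $X$ is stable under $x_a$ and $\partial_a$ for $a\neq j$. It is also stable under $x_j\partial_j$, which preserves degrees.

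Call a product of operators $x_b,\partial_b$ \textit{balanced} if it contains equally many $x_j$ and $\partial_j$. We show by induction on length that balanced products preserve $X$. The relation
\[
\partial_ax_b=\delta_{ab}+Q_{ba}\,x_b\partial_a
\]
lets us interleave the sequence of $x$'s with the sequence of $\partial$'s in any way, at the cost of a nonzero factor and shorter balanced products. Choose an interleaving in which the $k$th $x_j$ stands immediately before the $k$th $\partial_j$, for every $k$. The result is a product of operators that preserve $X$, which completes the induction.

Any nonzero homogeneous element of $X$ is mapped to a nonzero scalar by derivatives, and from there to a multiple of any word by multiplications. If the word lies in the same slice, the composite is balanced. So $X$ contains the whole slice. $\square$

\section{II. Arbitrary phases}

We view reflections as changes of coordinates. A \textit{frame} consists of a point $p$ and a basis $\delta_1,\dots,\delta_d$ of $\mathbb Z^d$, and assigns coordinates $n_b$ to the point $p+\sum_bn_b\delta_b$. Its phases are $\chi(\delta_b,\delta_c)$. Starting from $(0;e_1,\dots,e_d)$, the reflection at $a$ acts by
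\[
p\to p+(m_a-1)\delta_a,\quad \delta_a\to-\delta_a,\quad \delta_b\to\delta_b+c_{ab}\delta_a .
\]
We consider the frames obtained in this way, up to relabeling. By (\ref{heck}), in every frame $\cS$ is the allowed set for the phases of that frame. Thus Lemmas 1 and 2 hold in every frame, and $\cS$ contains $p$ and each $p+\delta_a$. The set $\cA$ consists of the points that are nonnegative in all frames.

\textit{Sorting.} Let $f$ be an integer linear function bounded below on $\cS_R$. If $f(\delta_a)<0$ for some $a\in R$, then $a$ is finite by Lemma 1(b). Reflecting at $a$ leaves the coordinates outside $R$ unchanged, keeps $p$ in $\cS_R$, and lowers $f(p)$ by at least one. After finitely many steps, $f(\delta_a)\ge0$ for all $a\in R$. This is a version of the numbers game~\cite{mozes}.

\textit{Proof of (i).} The set $\cA$ is closed and convex, and contains $\cS$. If $z$ lies outside the closed convex hull of $\cS$, some linear $f$ has $f(z)<\inf_\cS f$. Since $\cS$ lies in the positive orthant, slightly increasing the coefficients of $f$ preserves this inequality. We may therefore take them rational, and then integral. Sorting with $R=\{1,\dots,d\}$ gives a frame with all $f(\delta_a)\ge0$. As $f(z)<f(p)$, some coordinate of $z$ is negative in that frame. Hence $z\notin\cA$. $\square$

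\textit{Proof of (ii).} Let the two states be $1$ and $2$. Let $U$ be the lattice spanned by $e_3,\dots,e_d$, and denote projection along $U$ by a bar. Call a frame \textit{adapted} if $\delta_3,\dots,\delta_d$ generate $U$. Its coordinates $n_1,n_2$ are then coordinates on the projected plane. By Lemma 2, $\bar\cS$ meets each coordinate line of an adapted frame in an interval, possibly empty.

Suppose an integer point $z\in\bar\cA$ is not in $\bar\cS$. In any adapted frame, (i) gives $0\le z_j\le\sup_\cS n_j$ for $j=1,2$, so $n_j$ takes the value $z_j$ on $\cS$ by Lemma 1(a). Thus each line $z+\mathbb Z\bar\delta_j$ meets $\bar\cS$, and does so on exactly one side of $z$. Call direction $j$ \textit{overfull} if this is the side of smaller $n_j$, and \textit{underfull} otherwise. The next two claims also hold with 1 and 2 exchanged.

\textit{Claim A. If direction 2 is underfull, no $y\in\bar\cS$ has $y_1\ge z_1$ and $y_2\le z_2$. In particular, direction 1 is overfull.}

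Otherwise the descending path from $y$ given by Lemma 1(a) would cross the line $n_1=z_1$ at a point with $n_2\le z_2$. This contradicts the assumption on direction 2.

\textit{Claim B. If direction 1 is overfull, there is an adapted frame with the same coordinate $n_2$ and with $\bar\delta'_1=-\bar\delta_1$.}

The coordinate $n_1$ is bounded on the nonempty slice $n_2=z_2$ of $\cS$. By Lemma 1(c) it is bounded on $\cS_R$, where $R=\{1,3,\dots,d\}$. Sort with this $R$ and with $f$ the linear part of $-n_1$. The coordinate $n_2$ and the lattice generated by the $\delta_a$, $a\in R$, do not change.

In the final frame, the minimizers of $f$ on $\cS_R$ lie in $p'$ plus the span of those $\delta'_a$, $a\in R$, with $f(\delta'_a)=0$. Apply Lemma 1(c) in the old frame to one minimizer and the set $\{3,\dots,d\}$. It shows that the minimizers include points $\kappa,\kappa+\delta_3,\dots,\kappa+\delta_d$. So exactly $d-2$ of the $\delta'_a$, $a\in R$, are killed by $f$, and they generate $U$. The remaining one has $f=1$, because $f$ maps the lattice onto $\mathbb Z$. Relabeling it $\delta'_1$ proves the claim.

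By Claim A some direction is overfull, and Claim B makes it underfull. We may thus assume that direction 2 is underfull and direction 1 overfull. Consider the finite set
\[
L=\{y\in\bar\cS:\ y_1\le z_1,\ y_2\le z_2\}.
\]
By Claim A, it contains every $y\in\bar\cS$ with $y_2\le z_2$. Apply Claim B, and let $L'$ be the corresponding set in the new frame. Since $n_2$ is unchanged, $L'\subset L$. The points of $\bar\cS$ on $z+\mathbb Z\bar\delta_1$ lie in $L$ but not in $L'$, so the inclusion is strict.

In the new frame direction 1 is underfull, and the step can be repeated with 1 and 2 exchanged. We obtain an infinite strictly decreasing sequence of finite sets, a contradiction. $\square$

\section{III. Commensurate phases}

\textbf{Lemma 3.} \textit{Let $a$ be finite, with $Q_{ab}Q_{ba}=Q_{aa}^{-c_{ab}}$ for all $b\ne a$. Fix the $n_b$, $b\neq a$, and put $T=\sum_{b\neq a}c_{ab}n_b$. Then $D(n)$ is a symmetric unimodal function of $n_a$ with center $(m_a-1+T)/2$.}

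\textit{Proof.} Write $m=m_a$ and choose $v_0$ with $v_0^2=Q_{aa}$. Take $Q$ symmetric and deform it to
\[
Q_{aa}=v^2,\qquad Q_{ab}=Q_{ba}=v^{-c_{ab}},
\]
keeping the other entries fixed. We work over $\mathbb C(v)$ and then set $v=v_0$. In both settings (\ref{dy}) gives $y_{b,c_{ab}+1}=0$.

Let $\langle w,w'\rangle$ be the coefficient of the product state $w$ in $\Psi(w')$. This defines a nondegenerate symmetric form on $B$. Left and right multiplication by $x$ are adjoint to $\partial_a$ and $\partial'_a$. Since $\partial'_aK=0$, the space $K$ is orthogonal to $Bx$, so by (\ref{dec}) the form is nondegenerate on $K$. Moreover,
\begin{equation}\label{adj}
\langle Eu,u'\rangle=\langle u,\partial_au'\rangle\qquad(u,u'\in K).
\end{equation}

Give an element of degree $n$ the weight $\mu=2n_a-\sum_{b\ne a}c_{ab}n_b$. On weight $\mu$, the Leibniz rule gives $\partial_aE-v^2E\partial_a=1-v^{2\mu}$. Define $F=v^{2-\mu}(v-v^{-1})^{-1}\partial_a$ there. Then
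\[
EF-FE=[\mu],\qquad [\mu]=\frac{v^\mu-v^{-\mu}}{v-v^{-1}} .
\]
For $u,u'$ of weights $\mu,\mu'$ we also have
\begin{align*}
E(uu')&=(Eu)u'+v^{\mu}u\,Eu',\\
F(uu')&=v^{-\mu'}(Fu)u'+u\,Fu'.
\end{align*}
These are the defining formulas of $U_v(sl_2)$ and its coproduct. We use two standard properties of the divided powers $E^{(r)}=E^r/[r]!$ and $F^{(r)}=F^r/[r]!$~\cite{lusztig}. Their products and coproducts have Laurent polynomial coefficients. On weight $\mu$ they satisfy
\begin{equation}\label{comm}
E^{(r)}F^{(s)}=\sum_{t\ge0}\qb{\mu+r-s}{t}F^{(s-t)}E^{(r-t)} .
\end{equation}

Let $\cO$ be the ring of rational functions regular at $v_0$. Let $\Lambda$ be the $\cO$-span of the products of the $y_{b,k}$, $k\le c_{ab}$, containing $n_b$ factors of each type $b$. Since $c_{ab}<m$, the factorials $[r]!$ with $r\le c_{ab}$ are units of $\cO$. The divided powers therefore preserve the $\cO$-span of the $y_{b,k}$ for each $b$. By the coproduct they preserve $\Lambda$.

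By (\ref{adj}), $E^{(r)}$ and $F^{(r)}$ are adjoint up to units of $\cO$ on each weight space. So they also preserve
\[
\Lambda^0=\{u\in\Lambda:\langle u,\Lambda\rangle\subset(v-v_0)\cO\}.
\]
The dimension of each weight space of $\Lambda/\Lambda^0$ is the rank of a Gram matrix at $v_0$. By nondegeneracy it equals the corresponding $\dim K_n$ at $v_0$. Thus these dimensions form the character of a finite-dimensional graded module for the divided powers.

Consider a composition factor, and a nonzero vector $u$ of its top weight $\lambda$. By (\ref{comm}) the factor is spanned by the $F^{(j)}u$, and $E^{(j)}F^{(j)}u=\qb{\lambda}{j}u$. If this coefficient vanishes at $v_0$, then $F^{(j)}u$ generates a submodule without weight $\lambda$, and so is zero. Hence the weight $\lambda-2j$ occurs exactly when $\qb{\lambda}{j}\neq0$, and it then occurs once.

Now apply the $q$-Lucas theorem. If $\lambda<0$, the coefficient $\pm\qb{j-\lambda-1}{j}$ is nonzero for every multiple $j$ of $m$, which contradicts finite dimension. So $\lambda=mk+r$ with $k\ge0$ and $0\le r<m$. The coefficient is nonzero exactly for $j=mk'+r'$ with $0\le k'\le k$ and $0\le r'\le r$. These weights are symmetric about $\mu=0$, that is, about $n_a=T/2$.

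By (\ref{dec}), passing from $K$ to $B$ multiplies the generating polynomial of these $j$ by $1+\xi+\dots+\xi^{m-1}$. The product is
\[
(1+\xi+\dots+\xi^{r})(1+\xi+\dots+\xi^{mk+m-1}),
\]
which is symmetric and unimodal. Every composition factor contributes such a sequence with center $n_a=(T+m-1)/2$, so their sum has the same property. $\square$

\textit{Proof of (iii), commensurate case.} A reflection sends a vector $\beta$ to $s\beta=\beta+ke_a$, where $k=\sum_{b\neq a}c_{ab}\beta_b-2\beta_a$. Commensurability gives $\chi(e_a,\beta)\chi(\beta,e_a)=Q_{aa}^{-k}$, so $\chi(s\beta,s\beta)=\chi(\beta,\beta)$. The $Q_{bb}$ and $Q_{bc}Q_{cb}$ are therefore unchanged, and so are $m_a$, $c_{ab}$ and $D$.

Start from an integer point of $\cA$ and apply reflections that lower $N$. The entries remain nonnegative, so the process stops at a vector $n\ge0$ with
\begin{equation}\label{dom}
2n_a\le m_a-1+\sum_{b\ne a}c_{ab}n_b\quad\text{for all finite }a .
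\end{equation}
It suffices to show that every such $n$ is allowed. This also proves the rule (\ref{rule}).

Let $\beta\le n$ be a maximal allowed vector, and suppose $g=n-\beta\ne0$. If $g_a>0$, then $\beta+e_a\notin\cS$. By Lemmas 1(b) and 3, the state $a$ is finite and
\begin{equation}\label{top}
2\beta_a\ge m_a-1+\sum_{b\ne a}c_{ab}\beta_b>0 .
\end{equation}
Subtracting this from (\ref{dom}) gives $2g_a\le\sum_{b\neq a}c_{ab}g_b$. Among the states with $g_a>0$, choose one that maximizes $t=g_a/\beta_a$. Then $g_b\le t\beta_b$ for all $b$. Using (\ref{top}) and $m_a\ge2$,
\[
2g_a\le t\sum_{b\ne a}c_{ab}\beta_b<2t\beta_a=2g_a ,
\]
a contradiction. Hence $n=\beta$ is allowed. $\square$

\section{IV. Generic phases}

Here $c_{ab}=m_a-1$, so an integer point of $\cA$ satisfies $n_a\le(m_a-1)(1+N-n_a)$ for every finite $a$. We first find an ordering $w$ in which no finite state $b$ has a run of length $m_b$.

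Let $n_a$ be a largest entry. If $n_a\le1+N-n_a$, the anyons can be ordered with no two equal neighbors. Otherwise, line up the other anyons and distribute those of state $a$ among the $1+N-n_a$ gaps, including the two ends. Put at least one in each gap, and at most $m_a-1$ if $a$ is finite.

Take $Q$ symmetric. The coefficient $\langle w,w\rangle$ is a polynomial in the algebraically independent numbers $Q_{ab}$, $a<b$. Its constant term comes from the permutations within runs. It is therefore the product of the $Q$-factorials of Ref.~\cite{zy}, one for each run, and is nonzero. Hence $\Psi(w)\neq0$, which completes the proof of (iii). $\square$

\end{document}
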